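\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ex}{\operatorname{ex}}

\title{The phase diagram of an infinite higher-rank graph}
\author{Claude}
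\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The phase diagram of a strongly connected row-finite $k$-graph is the set $\Sigma$ of $r\in\R^k$ for which the corresponding one-parameter subgroup of the gauge action has a KMS weight at inverse temperature $1$. We prove that $\Sigma$ consists of the minimal points of an explicit convex set, together with increasing curves which run from these points to infinity. In particular $\Sigma$ is path connected. Conversely, every closed set formed by the boundary of a convex upper set and increasing curves from it to infinity is a limit of translates of phase diagrams. We describe the extremal KMS weights, and show that for $k\geq2$ every closed set of positive numbers is a set of inverse temperatures. The main result is a Perron--Frobenius theorem for commuting positive kernels on a locally compact space. It also gives a higher-rank form of Sullivan's theorem on positive eigenfunctions, valid for every discrete subgroup of a semisimple Lie group.
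\end{abstract}

\maketitle

\section{Introduction}

The KMS states for the gauge action on the $C^*$-algebra of a finite higher-rank graph are well understood. An Huef, Laca, Raeburn and Sims determined them for strongly connected graphs in \cite{aHLRS}, and Christensen did so for all finite graphs without sources in \cite{C}. The main theorem of \cite{C} shows, for a large class of groupoids, that the extremal KMS states over an extremal quasi-invariant measure form one orbit of a compact abelian group. This leaves the problem of finding the measures, and first of all of deciding when there are any. For a $k$-graph the measures correspond to the positive common eigenvectors of the vertex matrices $A_1,\dots,A_k$, so one has to understand the \emph{phase diagram}
$$
\Sigma=\{r\in\R^k \mid A_i\psi=e^{r_i}\psi \text{ for } i=1,\dots,k \text{ and some } \psi\geq0,\ \psi\neq0\}.
$$
For a finite strongly connected graph this is a point. For an infinite, strongly connected and row-finite graph of rank one it is a closed half-line or empty, by work of Pruitt \cite{P} and Vere-Jones \cite{V}, and Thomsen has developed an extensive theory of KMS weights in that case \cite{T1,T2}. The purpose of this article is to determine the shape of $\Sigma$ for infinite graphs of any rank.

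Our main theorem, Theorem \ref{main}, has three parts. The set $\Omega=\Sigma+[0,\infty)^k$ is closed and convex. Every point of $\Sigma$ which is not minimal for the coordinatewise order lies on an increasing curve in $\Sigma$ which starts at a minimal point and goes to infinity. Finally, $\Sigma$ is path connected. For a $k$-graph, $\Omega$ is obtained by counting the loops at one vertex, so the minimal points of $\Sigma$ can be computed. No growth, symmetry or recurrence assumption is needed. We prove the theorem for commuting positive kernels on a locally compact space, and it then also applies to the positive joint eigenfunctions on an arbitrary locally symmetric space of non-compact type, see Theorem \ref{lie}.

The description is close to complete. In Theorem \ref{dense} we show that the boundary of any convex upper set, together with any closed union of increasing curves from it to infinity, is a limit of translates of phase diagrams of $k$-graphs. We do not characterise the sets which occur exactly. Along a single line the rigidity disappears: for $k\geq2$ any closed set of positive numbers is the set of inverse temperatures of a rescaled gauge action on a simple $k$-graph algebra. Using \cite{C} we also describe all extremal KMS weights, for all $r$, in terms of the minimal Martin boundaries of the one matrix $A_1+\dots+A_k$.

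Several tools in the proof are classical. That minimal eigenfunctions are common eigenfunctions goes back to Choquet and Deny \cite{CD}, the fixed point argument in a cone is used by Furstenberg in \cite{F}, and limits of normalised Green functions appear in \cite{P} and \cite{S}. The new step is Proposition \ref{local}. Given two eigenfunctions $\psi$ and $\varphi$ with comparable eigenvalues, we write $\psi=\min(\psi,j\varphi)+(\psi-j\varphi)^+$ and use the two terms as charges for Green potentials. As $j\to\infty$ the first produces eigenvalues just below those of $\psi$, and the second produces eigenvalues just above.

\section{Notation and setting}

\subsection{The order on $\R^k$.}
We let $\N=\{0,1,2,\dots\}$ and $\one=(1,\dots,1)$, and $e_1,\dots,e_k$ is the standard basis. We write $x\leq y$ when $x_i\leq y_i$ for all $i$, and we set $\langle x\rangle=x_1+\dots+x_k$. We use the norm $\|x\|=\sum_i|x_i|$, so $\|y-x\|=\langle y\rangle-\langle x\rangle$ when $x\leq y$. A set $\Omega$ is an \emph{upper set} if $\Omega+[0,\infty)^k=\Omega$. Its topological boundary is denoted $\partial\Omega$.

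An \emph{increasing arc} is an order preserving map $\gamma$ from a closed interval to $\R^k$ with $\langle\gamma(\tau)\rangle=\tau$ for all $\tau$. Such a map is an isometry. If the interval is $[a,\infty)$ we call $\gamma$ an \emph{ascent} from $\gamma(a)$. We do not distinguish between an arc and its image.

\subsection{Kernels.}
Let $V$ be a second countable locally compact Hausdorff space with a Radon measure $dw$ of full support and a base point $o$. We give the space $C(V)$ of real continuous functions the topology of locally uniform convergence. A \emph{kernel} is a continuous function $A:V\times V\to[0,\infty)$ such that for every compact $K\subseteq V$ there is a compact $K'$ with $A=0$ on $K\times(V\setminus K')$. It defines a continuous positive operator on $C(V)$ by
$$
(A\psi)(v)=\int_V A(v,w)\psi(w)\,dw .
$$
Sums and products of kernels are kernels. When $V$ is discrete with the counting measure, a kernel is a non-negative matrix with finitely many non-zero entries in each row.

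\subsection{Commuting systems.}
Let $\cA$ be a family of commuting kernels with a distinguished member $P$. A non-zero $\psi\geq0$ in $C(V)$ is called \emph{harmonic} if it is an eigenfunction of every $A\in\cA$. Let $D\subseteq\R^k$ be closed, and suppose that for each $A\in\cA$ we are given a continuous function $D\ni r\mapsto\chi_r(A)\in(0,\infty)$. A harmonic function is \emph{$r$-harmonic} if its eigenvalues are the numbers $\chi_r(A)$. We set
$$
p(r)=\chi_r(P),\qquad \Sigma=\{r\in D\mid \text{there is an $r$-harmonic function}\}.
$$

\begin{defn}\label{system}
These data form a \emph{commuting system of rank $k$} if the following hold.
\begin{enumerate}
\item For all $v,w\in V$ there is an $N\geq1$ with $P^N(v,w)>0$.
\item For each $A\in\cA$ there is a polynomial $q$ with non-negative coefficients such that $A\psi\leq q(P)\psi$ for all $\psi\geq0$.
\item Every harmonic function is $r$-harmonic for some $r\in D$.
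\item If $r\leq r'$ and $r\neq r'$, then $\chi_r\leq\chi_{r'}$ and $p(r)<p(r')$.
\item If $\theta\in[0,1]$ and $\chi_r\leq\chi_{r'}^{1-\theta}\chi_{r''}^{\theta}$, then $r\leq(1-\theta)r'+\theta r''$.
\item The sets $\{r\in\Sigma\mid p(r)\leq t\}$ and $\{r\in\Sigma\mid r\leq x\}$ are bounded for all $t>0$ and $x\in\R^k$.
\end{enumerate}
We call $\Sigma$ the \emph{phase diagram}. We set $\Omega=\Sigma+[0,\infty)^k$ and let $F$ denote the set of minimal points of $\Omega$, which is also the set of minimal points of $\Sigma$.
\end{defn}

By (1) harmonic functions are strictly positive. By (4) and (5), $r\leq r'$ if and only if $\chi_r\leq\chi_{r'}$.

\begin{example}\label{matrices}
Let $V$ be countable, and let $A_1,\dots,A_k$ be commuting, non-zero, non-negative matrices over $V$ with finite rows, such that $P=A_1+\dots+A_k$ is irreducible. Take the family $(A_1,\dots,A_k,P)$, and set $D=\R^k$, $\chi_r(A_i)=e^{r_i}$ and $p(r)=\sum_ie^{r_i}$. Conditions (1)--(5) are immediate. Write $A^n=A_1^{n_1}\cdots A_k^{n_k}$. By irreducibility there is an $n\geq\one$ with $A^n(o,o)>0$, and every $r\in\Sigma$ satisfies $e^{r\cdot n}\geq A^n(o,o)$. So a subset of $\Sigma$ which is bounded above is bounded, and (6) follows.
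\end{example}

\section{Harmonic functions}

Throughout this section and the next a commuting system is fixed. We develop two ways of producing a harmonic function from functions which only satisfy inequalities. In both of them the inequalities pass to the eigenvalues.

\begin{lemma}\label{harnack}
Let $t>0$, and let $S$ be the set of non-zero $\psi\geq0$ in $C(V)$ with $P\psi\leq t\psi$. For $\psi\in S$ both $P\psi$ and $\psi$ are strictly positive, and $\{P\psi/(P\psi)(o)\mid\psi\in S\}$ is relatively compact in $C(V)$.
\end{lemma}

\begin{proof}
We have $P^N\psi\leq t^{N-1}P\psi$ for $N\geq1$, so positivity follows from (1) in Definition \ref{system}. If $K'$ is compact, then $\sum_{N=1}^MP^N(o,\cdot)$ is bounded away from zero on $K'$ for some $M$. Hence $\int_{K'}\psi\,dw\leq C\,(P\psi)(o)$ with $C$ independent of $\psi\in S$. Since $P$ is a kernel, the functions $P\psi/(P\psi)(o)$ are therefore locally bounded and equicontinuous.
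\end{proof}

It follows that
$$
\cH_t=\{\psi\in C(V)\mid\psi\geq0,\ P\psi=t\psi,\ \psi(o)=1\}
$$
is a compact metrisable convex set. The cone which it generates is a lattice: the functions $t^{-N}P^N\min(\psi,\psi')$ decrease to a solution of $P\zeta=t\zeta$, which is then continuous and is the greatest lower bound of $\psi$ and $\psi'$. By the Choquet--Meyer theorem \cite{Ph}, each $\psi\in\cH_t$ is the barycentre of a unique probability measure $\nu_\psi$ concentrated on the set $\ex\cH_t$ of extreme points.

\begin{lemma}\label{extreme}
Every $\eta\in\ex\cH_t$ is harmonic. Let $\psi\in\cH_t$, let $B$ be a product of members of $\cA$ and let $b\geq0$. If $B\psi\leq b\psi$, then $B\eta\leq b\eta$ for all $\eta\in\ex\cH_t$ in the support of $\nu_\psi$. The same is true with both inequalities reversed.
\end{lemma}

\begin{proof}
For $A\in\cA$ the function $A\eta$ satisfies $PA\eta=tA\eta$ and $0\leq A\eta\leq q(t)\eta$. Since $\eta$ is extreme, $A\eta$ is a multiple of $\eta$. It follows that
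$$
b\psi-B\psi=\int\big(b-(B\eta)(o)\big)\,\eta\ d\nu_\psi(\eta).
$$
If the left hand side is non-negative, it belongs to the cone over $\cH_t$. By uniqueness of representing measures, $(b-(B\eta)(o))\,d\nu_\psi(\eta)$ is then a positive measure. Its density is continuous, and hence non-negative on the support of $\nu_\psi$. For the reversed inequalities consider $B\psi-b\psi$.
\end{proof}

\begin{lemma}\label{exist}
Let $b:\cA\to(0,\infty)$ be a function. If some non-zero $\varphi\geq0$ in $C(V)$ satisfies $A\varphi\leq b(A)\varphi$ for all $A\in\cA$, then there is an $r\in\Sigma$ with $\chi_r\leq b$.
\end{lemma}

\begin{proof}
The functions $\varphi$ with these properties and $\varphi(o)=1$ form a non-empty closed convex subset of $C(V)$. The map $\varphi\mapsto P\varphi/(P\varphi)(o)$ sends this set continuously into itself, and its image is relatively compact by Lemma \ref{harnack}. The Schauder--Tychonoff theorem, applied to the closed convex hull of the image, gives a fixed point. It lies in some $\cH_t$, and Lemma \ref{extreme} completes the proof.
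\end{proof}

The second construction allows us to prescribe the eigenvalue of $P$.

\begin{prop}\label{green}
Let $t>0$, and let $g_1,g_2,\ldots\geq0$ be non-zero functions in $C(V)$, each dominated by a harmonic function whose eigenvalue for $P$ is less than $t$. Set
$$
G_j=\sum_{N=0}^\infty t^{-N}P^Ng_j ,
$$
and assume that $g_j/G_j(o)\to0$ in $C(V)$. Then there is an $r\in\Sigma$ with $p(r)=t$ such that the following holds for all $A\in\cA$ and $b\geq0$. If $Ag_j\leq bg_j$ for all $j$, then $\chi_r(A)\leq b$. If $Ag_j\geq bg_j$ for all $j$, then $\chi_r(A)\geq b$.
\end{prop}

\begin{proof}
By the domination the series converges in $C(V)$, and $PG_j=t(G_j-g_j)\leq tG_j$. In particular $G_j(o)>0$, and $(PG_j)(o)/G_j(o)\to t$ by assumption. By Lemma \ref{harnack} we may pass to a subsequence along which $PG_j/(PG_j)(o)$ has a limit $\psi$. Then
$$
\frac{G_j}{G_j(o)}=\frac{g_j}{G_j(o)}+\frac{PG_j}{t\,G_j(o)}\longrightarrow\psi ,
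$$
and applying $P$ shows that $\psi\in\cH_t$. Since $A$ commutes with $P$, either of the inequalities for $g_j$ is inherited by $G_j$ and then by $\psi$. Choose $\eta\in\ex\cH_t$ in the support of $\nu_\psi$ and apply Lemma \ref{extreme}.
\end{proof}

\section{The shape of the phase diagram}

We now apply the two constructions. The first gives the global information about $\Sigma$, and the second gives the local information.

\begin{prop}\label{global}
The sets $\Sigma$ and $\Omega$ are closed, $\Omega$ is convex, and $\{y\in\Omega\mid y\leq x\}$ is compact for every $x\in\R^k$.
\end{prop}

\begin{proof}
Let $r_n\in\Sigma$ converge to $r$, and let $\psi_n$ be $r_n$-harmonic with $\psi_n(o)=1$. By Lemma \ref{harnack} a subsequence converges, and the limit is $r$-harmonic. So $\Sigma$ is closed, and (6) in Definition \ref{system} then gives the closedness of $\Omega$ and the compactness statement.

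Let $\psi'$ be $r'$-harmonic, let $\psi''$ be $r''$-harmonic and let $\theta\in(0,1)$. By H\"older's inequality $\varphi=(\psi')^{1-\theta}(\psi'')^\theta$ satisfies $A\varphi\leq\chi_{r'}(A)^{1-\theta}\chi_{r''}(A)^\theta\varphi$. By Lemma \ref{exist} and (5) there is an $r\in\Sigma$ with $r\leq(1-\theta)r'+\theta r''$. Hence $\Omega$ is convex.
\end{proof}

\begin{prop}\label{local}
Every neighbourhood of a point $r\in\Sigma\setminus F$ contains points $r',r''\in\Sigma\setminus\{r\}$ with $r'\leq r\leq r''$.
\end{prop}

\begin{proof}
Choose $f\in\Sigma$ with $f\leq r$ and $f\neq r$, so that $\chi_f\leq\chi_r$ and $p(f)<p(r)$. Let $\psi$ be $r$-harmonic and let $\varphi$ be $f$-harmonic.

First let $p(f)<t<p(r)$, and set $g_j=\min(\psi,j\varphi)$. Then $g_j\leq j\varphi$, and
$$
Ag_j\leq\min\big(\chi_r(A)\psi,\ j\chi_f(A)\varphi\big)\leq\chi_r(A)g_j\qquad\forall A\in\cA .
$$
The functions $g_j$ increase to $\psi$, so $G_j(o)$ increases to $\sum_N(p(r)/t)^N\psi(o)=\infty$. Thus $g_j/G_j(o)\to0$, and Proposition \ref{green} gives $r_t\in\Sigma$ with $p(r_t)=t$ and $r_t\leq r$.

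Next let $t>p(r)$, and set $g_j=\max(\psi-j\varphi,0)$. Then $g_j\leq\psi$, and
$$
Ag_j\geq\max\big(\chi_r(A)\psi-j\chi_f(A)\varphi,\ 0\big)\geq\chi_r(A)g_j\qquad\forall A\in\cA .
$$
We have $g_j\neq0$, since $\psi\leq j\varphi$ would give $p(r)^N\psi\leq jp(f)^N\varphi$ for all $N$. On any compact set $g_j$ vanishes for large $j$. So Proposition \ref{green} gives $r_t\in\Sigma$ with $p(r_t)=t$ and $r_t\geq r$.

As $t\to p(r)$ from either side, the points $r_t$ stay bounded by (6). Any accumulation point is comparable with $r$ and has the same value of $p$, so it equals $r$ by (4).
\end{proof}

We can now prove the main theorem. The passage from Proposition \ref{local} to arcs is a version of Koch's arc theorem \cite{K}, and the connectedness of the set of minimal points of a convex set is known in vector optimisation \cite{Na}. We include direct proofs of both steps.

\begin{thm}\label{main}
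Consider a commuting system of rank $k$ with $\Sigma\neq\emptyset$.
\begin{enumerate}
\item $\Sigma$ is closed, $\Omega$ is closed and convex, and $F\subseteq\Sigma\subseteq\Omega$.
\item Every point of $\Sigma\setminus F$ lies on an ascent in $\Sigma$ which starts at a point of $F$.
\item $\Sigma$ is path connected.
\item If $V$ is compact then $\Sigma$ is a single point. Otherwise $\Sigma$ is unbounded.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) follows from Proposition \ref{global}.

For (2), fix $x\in\Sigma\setminus F$. We first claim that the points of $F$ below $x$ have distance at least some $\delta>0$ from $x$. Otherwise there are $f_n\in F$ with $f_n\leq x$ and $f_n\to x$. We may assume that the non-zero vectors $x-f_n$ all have the same support. Then $f_1\leq f_n$ and $f_1\neq f_n$ for large $n$, contradicting the minimality of $f_n$.

Let $\varepsilon>0$ and $x_0=x$. Let $x_{n+1}$ minimise $\langle\cdot\rangle$ on the compact set
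$$
\{y\in\Sigma\mid y\leq x_n,\ \|x_n-y\|\leq\varepsilon\}.
$$
The sequence decreases to a point $y\in\Sigma$. If $y\notin F$, Proposition \ref{local} gives $y'\in\Sigma$ with $y'\leq y$ and $0<\|y-y'\|<\varepsilon/2$. For large $n$ we would get $\langle x_{n+1}\rangle\leq\langle y'\rangle<\langle y\rangle$, which is impossible. So $y\in F$, and the polygon through the $x_n$ is an increasing arc from $y$ to $x$. It has length at least $\delta$ and lies within $\varepsilon$ of $\Sigma$. Letting $\varepsilon\to0$, the Arzel\`a--Ascoli theorem gives an increasing arc in $\Sigma$ of positive length which ends at $x$.

By Arzel\`a--Ascoli and Proposition \ref{global} there is a longest increasing arc in $\Sigma$ ending at $x$. Its initial point belongs to $F$, since the preceding paragraph would otherwise prolong it.

To continue the arc upwards, let instead $x_{n+1}$ maximise $\langle\cdot\rangle$ on $\{y\in\Sigma\mid y\geq x_n,\ \|y-x_n\|\leq\varepsilon\}$. If this sequence were bounded, its limit would be a point of $\Sigma\setminus F$, and Proposition \ref{local} would give a contradiction as before. So the polygon is an ascent from $x$ within $\varepsilon$ of $\Sigma$. In the limit $\varepsilon\to0$ we get an ascent from $x$ in $\Sigma$. This proves (2).

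For (3) it now suffices to show that $F$ is path connected. For $x\in\Omega$ let $\pi(x)$ be the unique minimiser of the strictly convex function $\sum_ie^{y_i}$ on $\{y\in\Omega\mid y\leq x\}$. Then $\pi(x)\in F$. Suppose that $x$ is an interior point of $\Omega$ and that $x_n\to x$, and choose $\varepsilon>0$ with $x-\varepsilon\one\in\Omega$. For each $\theta\in(0,1)$ the point $(1-\theta)\pi(x)+\theta(x-\varepsilon\one)$ of $\Omega$ lies below $x_n$ for large $n$. Hence every accumulation point of $\pi(x_n)$ is a minimiser for $x$, and so $\pi$ is continuous on the interior of $\Omega$. If $f\in F$ then $\pi(f+\tau\one)\to f$ as $\tau\downarrow0$, because the accumulation points lie in $\Omega$ and below $f$. So for $f,f'\in F$ the map $\pi$ sends the polygon with vertices $f$, $f+\one$, $f'+\one$, $f'$ to a path in $F$ from $f$ to $f'$.

Finally we prove (4). If $V$ is compact, any harmonic function is dominated by a multiple of any other. Applying powers of each $A\in\cA$ shows that their eigenvalues agree. If $V$ is not compact, choose non-zero $g_j\geq0$ with compact supports which leave every compact set. Proposition \ref{green} then shows that $p(\Sigma)$ contains all large $t$, so $\Sigma$ is unbounded.
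\end{proof}

\begin{obs}
For $k=1$ and an infinite matrix, Theorem \ref{main} says that $\Sigma$ is a closed half-line, as in \cite{P,V}. For finite matrices it gives the single eigenvalue found in Proposition 3.1 of \cite{aHLRS}. When $k\geq2$, a point of $F$ need not be the start of an ascent. If $A_1$ and $A_2$ are the left and right shifts on $\Z$, then $\Sigma=F=\{r\mid r_1+r_2=0\}$.
\end{obs}

\section{Background on higher-rank graphs}

\subsection{Graphs and their $C^*$-algebras.}
We follow \cite{KP} and \cite{C}. A $k$-graph is a countable category $\Lambda$ with a degree functor $d:\Lambda\to\N^k$ such that each path of degree $m+n$ factors uniquely into paths of degrees $m$ and $n$. We write $s(\lambda)$ for the source of $\lambda$, and $v\Lambda^nw$ for the set of paths with range $v$, degree $n$ and source $w$. The graph is \emph{row-finite} and \emph{without sources} if every set $v\Lambda^n$ is finite and non-empty, and \emph{strongly connected} if every set $v\Lambda w$ is non-empty. We call a $k$-graph with these three properties \emph{admissible}.

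The vertex matrices $A_i(v,w)=|v\Lambda^{e_i}w|$ of an admissible $k$-graph satisfy $A^n(v,w)=|v\Lambda^nw|$, and they form a commuting system as in Example \ref{matrices}. We write $\Sigma(\Lambda)$ and $\Omega(\Lambda)$ for the associated sets, and we speak of harmonic \emph{vectors}.

The algebra $C^*(\Lambda)$ is generated by a universal Cuntz--Krieger family $\{t_\lambda\}$, and $r\in\R^k$ defines a one-parameter group by $\alpha^r_\tau(t_\lambda)=e^{i\tau r\cdot d(\lambda)}t_\lambda$. Let $\Lambda^\infty$ be the infinite path space, with shifts $\sigma^n$ and cylinder sets $Z(\lambda)$. By \cite{KP}, $C^*(\Lambda)$ is the $C^*$-algebra of the amenable \'etale groupoid of triples $(x,m-n,y)$ with $\sigma^m(x)=\sigma^n(y)$. We fix a vertex $o$, and let $\cG$ be the reduction of this groupoid to the compact open set $Z(o)$. Then $C^*(\cG)=t_oC^*(\Lambda)t_o$. On this corner $\alpha^r$ is given by the homomorphism $c_r=r\cdot\Phi$, where $\Phi(x,a,y)=a$.

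\subsection{KMS weights.}
We use KMS weights as defined in \cite{T2}. They are non-zero, densely defined and lower semi-continuous. The projection $t_o$ is full and fixed by $\alpha^r$. By Theorem 2.4 in \cite{T2}, which builds on \cite{LN}, restriction is therefore a bijection from the $\beta$-KMS weights $\omega$ with $\omega(t_o)=1$ onto the $\beta$-KMS states of $C^*(\cG)$, and every $\beta$-KMS weight can be normalised in this way. For $\beta\neq0$ the $\beta$-KMS weights for $\alpha^r$ are the $1$-KMS weights for $\alpha^{\beta r}$, so we will usually take $\beta=1$.

By \cite{N}, $C^*(\cG)$ has a $1$-KMS state for $\alpha^r$ if and only if there is a quasi-invariant probability measure on $Z(o)$ with Radon--Nikodym cocycle $e^{-c_r}$. Theorems 5.1 and 5.2 in \cite{C} say the following. For each extreme point $\mu$ of the set of these measures there is a subgroup $B\subseteq\Z^k$ with $\Phi(\cG_x^x)=B$ for $\mu$-almost all $x$. The extremal KMS states correspond bijectively to the pairs $(\mu,\xi)$ with $\xi\in\widehat B$, by the formula
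\begin{equation}\label{state}
\omega(f)=\int_{Z(o)}\sum_{g\in\cG_x^x}f(g)\,\xi(\Phi(g))\ d\mu(x)\qquad\forall f\in C_c(\cG).
\end{equation}

\section{Harmonic vectors and KMS weights}

In this section $\Lambda$ is an admissible $k$-graph. We first identify the quasi-invariant measures, as is done for finite graphs in \cite{aHLRS} and \cite{C}.

\begin{lemma}\label{measures}
For each $r$-harmonic vector $\psi$ there is a unique Borel measure $M_\psi$ on $\Lambda^\infty$ with $M_\psi(Z(\lambda))=e^{-r\cdot d(\lambda)}\psi(s(\lambda))$. The map $\psi\mapsto M_\psi|_{Z(o)}$ is an affine bijection from the $r$-harmonic vectors with $\psi(o)=1$ onto the quasi-invariant probability measures with cocycle $e^{-c_r}$.
\end{lemma}

\begin{proof}
Each $Z(v)$ is the inverse limit of the finite sets $v\Lambda^n$. The prescribed values are consistent since $A^n\psi=e^{r\cdot n}\psi$, so $M_\psi$ exists and is unique. The groupoid $\cG$ has a basis of bisections which send $\gamma x$ to $\lambda x$, where $\lambda,\gamma\in o\Lambda$ have the same source. Hence $\mu$ is quasi-invariant with cocycle $e^{-c_r}$ exactly when $e^{r\cdot d(\lambda)}\mu(Z(\lambda))$, for $\lambda\in o\Lambda$, is a function $\psi$ of $s(\lambda)$. By strong connectivity $\psi$ is defined at every vertex. It is $r$-harmonic because $Z(\lambda)$ is the disjoint union of the sets $Z(\lambda\gamma)$, $\gamma\in s(\lambda)\Lambda^{e_i}$.
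\end{proof}

\begin{thm}\label{graphs}
Let $\Lambda$ be an admissible $k$-graph and let $\beta\neq0$. There is a $\beta$-KMS weight for $\alpha^r$ if and only if $\beta r\in\Sigma(\Lambda)$. Moreover
\begin{equation}\label{omega}
\Omega(\Lambda)=\{r\in\R^k\mid |o\Lambda^no|\leq e^{r\cdot n}\text{ for all }n\in\N^k\}.
\end{equation}
If this set is non-empty, then $\Sigma(\Lambda)$ is closed and path connected, and it is the union of the minimal points of \eqref{omega} and a family of ascents from such points. It is then a single point if $\Lambda^0$ is finite, and unbounded otherwise.
\end{thm}

\begin{proof}
By Lemma \ref{measures} and Theorem \ref{main} only \eqref{omega} needs proof. An $r$-harmonic vector gives $A^n(o,o)\leq e^{r\cdot n}$, which proves one inclusion. Conversely, assume these inequalities and let $r'=r+\varepsilon\one$ with $\varepsilon>0$. The sum
$$
\varphi(v)=\sum_{n\in\N^k}e^{-r'\cdot n}A^n(v,o)
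$$
is finite, because $A^m(o,v)A^n(v,o)\leq e^{r\cdot(m+n)}$ and $A^m(o,v)>0$ for some $m$. It satisfies $A_i\varphi\leq e^{r_i'}\varphi$, so $r'\in\Omega(\Lambda)$ by Lemma \ref{exist}. Since $\Omega(\Lambda)$ is closed, it contains $r$.
\end{proof}

For $P=A_1+\dots+A_k$ the set $\ex\cH_t$ is the minimal Martin boundary of $P$ at the eigenvalue $t$, see Section 24 in \cite{W}. By Lemma \ref{extreme} each of its points $\psi$ is harmonic, with parameter $r(\psi)=(\log(A_i\psi)(o))_{i=1}^k$.

\begin{thm}\label{weights}
The extremal $1$-KMS weights $\omega$ for $\alpha^r$ with $\omega(t_o)=1$ correspond bijectively, by \eqref{state} with $\mu=M_\psi|_{Z(o)}$, to the pairs $(\psi,\xi)$ where $\psi\in\ex\cH_{p(r)}$, $r(\psi)=r$, and $\xi$ is a character of the group
$$
B_\psi=\big\{m-n\ \big|\ m,n\in\N^k,\ M_\psi(\{x\mid\sigma^m(x)=\sigma^n(x)\})>0\big\}.
$$
\end{thm}

\begin{proof}
By Lemma \ref{extreme}, $\psi\in\cH_{p(r)}$ is $r$-harmonic if and only if $\nu_\psi$ is concentrated on the $r$-harmonic extreme points. So the normalised $r$-harmonic vectors form a face of $\cH_{p(r)}$, and its extreme points are the vectors in the statement. For $a\in\Z^k$, the paths $x$ with $a$ in their isotropy form the invariant set $\bigcup_{m-n=a}\{x\mid\sigma^m(x)=\sigma^n(x)\}$. By strong connectivity this set has positive measure if and only if its intersection with $Z(o)$ has. Hence $B_\psi$ is the group $B$ in \eqref{state}, and Lemma \ref{measures} completes the proof.
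\end{proof}

Under a recurrence condition we recover the description given for finite graphs in \cite{aHLRS}. Set $\Per(\Lambda)=\{m-n\mid\sigma^m=\sigma^n\text{ on }\Lambda^\infty\}$.

\begin{cor}
Let $r\in\Sigma(\Lambda)$ satisfy $\sum_Np(r)^{-N}P^N(o,o)=\infty$. Then the dual of $\Per(\Lambda)$ acts freely and transitively on the normalised extremal $1$-KMS weights for $\alpha^r$.
\end{cor}

\begin{proof}
Let $\psi$ be $r$-harmonic. The stochastic matrix $P(v,w)\psi(w)/(p(r)\psi(v))$ is irreducible and recurrent, so every $\varphi\geq0$ with $P\varphi\leq p(r)\varphi$ is a multiple of $\psi$. By Theorem \ref{weights} it remains to show that $B_\psi\subseteq\Per(\Lambda)$.

Suppose that the closed set $Y=\{x\mid\sigma^m(x)=\sigma^n(x)\}$ is not all of $\Lambda^\infty$, and set $\eta(v)=M_\psi(Y\cap Z(v))$. The shifts map $Y$ into itself, so
$$
M_\psi(Y\cap Z(\lambda))\leq e^{-r\cdot d(\lambda)}\eta(s(\lambda))\qquad\forall\lambda\in\Lambda .
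$$
Summing over edges gives $P\eta\geq p(r)\eta$. Thus $\psi-\eta$ is a multiple of $\psi$, and it is non-zero because $M_\psi$ has full support. So $\eta=c\psi$ with $c<1$. The inequality $M_\psi(Y\cap E)\leq cM_\psi(E)$ now holds for cylinder sets $E$, and hence for all Borel sets. Taking $E=Y\cap Z(v)$ shows that $M_\psi(Y)=0$.
\end{proof}

\section{Realising phase diagrams}

In this section we show that Theorem \ref{graphs} leaves little room for improvement. All the examples start from one construction, which is modelled on a renewal process.

\subsection{Graphs from monoids.}
Let $X_1,\dots,X_k$ be finite, possibly empty, alphabets with $b_i=|X_i|$, and give the letters of $X_i$ degree $e_i$. Let $E=X_1^*\times\dots\times X_k^*$ be the product of the free monoids. Let $Y$ be another alphabet, with $c(n)<\infty$ letters of degree $n$ for each $n\in\N^k\setminus\{0\}$, and let $M$ be the free product of $E$ and $Y^*$. Each $w\in M$ has a degree $d(w)$ and a unique expression $u_0y_1u_1\cdots y_hu_h$ with $u_i\in E$ and $y_i\in Y$. Hence, as formal power series in $z=(z_1,\dots,z_k)$,
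$$
\sum_{w\in M}z^{d(w)}=\frac1{Q(z)},\qquad Q(z)=\prod_{i=1}^k(1-b_iz_i)-\sum_nc(n)z^n .
$$
We write $Q_m$ for the sum of the terms of $Q$ of degree at most $m$.

The prefixes of $w$ are the elements $u_0y_1\cdots u_{i-1}y_iu'$ with $u'$ a prefix of $u_i$. So among the prefixes of degree at most $m$ there is a largest one, which we denote $w|_m$. If $w=w'w''$ and $d(w')\leq m$, then
\begin{equation}\label{prefix}
w'=w|_m\iff w''|_{m-d(w')}=1 .
\end{equation}

We define a $k$-graph $\Lambda_M$ with vertex set $\N^k$. Its paths with range $m$ and degree $n$ are the triples $(m,n,w)$ with $w|_m=1$ and $d(w)\leq m+n$. The source of such a path is $m'=m+n-d(w)$, and
$$
(m,n,w)(m',n',w')=(m,n+n',ww').
$$
By \eqref{prefix} we have $(ww')|_{m+n}=w$, so the product is a path. Also by \eqref{prefix}, a path $(m,n+n',w)$ has exactly one factorisation with degrees $n$ and $n'$, namely the one whose first factor is $(m,n,w|_{m+n})$. Clearly $\Lambda_M$ is row-finite and has no sources.

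For $t\in(0,\infty)^k$ we set $T(z)=\sum_nt^nz^n$ and $t^{-1}=(t_1^{-1},\dots,t_k^{-1})$. The coefficient of $z^m$ in $Q(z)T(z)$ is $t^mQ_m(t^{-1})$.

\subsection{Convex sets and sets of inverse temperatures.}

\begin{prop}\label{convex}
Every non-empty closed convex upper set $\Omega\subseteq[\varepsilon,\infty)^k$, where $\varepsilon>0$, is the phase diagram of an admissible $k$-graph.
\end{prop}

\begin{proof}
Set $h(\theta)=\inf_{r\in\Omega}\theta\cdot r\geq\varepsilon\|\theta\|$ for $\theta\geq0$. Choose $n_1,n_2,\ldots\in\N^k$, strictly increasing in every coordinate and with $\|n_j\|\geq j^2/\varepsilon$, such that every strictly positive rational direction occurs infinitely often. Let $E$ be trivial, let $c(n_j)=\lfloor2^{-j}e^{h(n_j)}\rfloor\geq1$, and let $c=0$ elsewhere. The paths $(0,m,1)$, and the paths $(m,n_j-m,y)$ with $d(y)=n_j$ and $j$ large, show that $\Lambda_M$ is strongly connected.

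For a real vector $\psi$ with $\Psi(z)=\sum_m\psi(m)z^m$ we have $\sum_n(A^n\psi)(0)z^n=\Psi(z)/Q(z)$. In particular $\psi$ is determined by the numbers $(A^n\psi)(0)$. Applying this to $A_i\psi-t_i\psi$, we see that the equations $A_i\psi=t_i\psi$ hold if and only if $\Psi=\psi(0)QT$. Hence $r\in\Sigma(\Lambda_M)$ if and only if $Q_m(e^{-r})\geq0$ for all $m$, that is,
$$
\sum_jc(n_j)e^{-r\cdot n_j}\leq1 .
$$
This holds for $r\in\Omega$. If $r\notin\Omega$, there is a $\theta\geq0$ with $\theta\cdot r<h(\theta)$. Increasing $\theta$ does not decrease $h$, so we may take $\theta$ rational and strictly positive. The terms in this direction are at least $2^{-j-1}e^{\delta j^2}$ for some $\delta>0$, and the series diverges.
\end{proof}

\begin{thm}\label{temperatures}
Let $k\geq2$, and let $S\subseteq(0,\infty)$ be non-empty and closed in $\R$. There is an admissible $k$-graph with simple $C^*$-algebra, and an $R>0$, such that $\alpha^{R\one}$ has a $\beta$-KMS weight for $\beta\neq0$ if and only if $\beta\in S$.
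\end{thm}

\begin{proof}
After rescaling we may assume that $S\subseteq[\log32,\infty)$ and take $R=1$. On the curve $L=\{x\in\R^2\mid2e^{-x_1}+2e^{-x_2}=1\}$ the function $\log2+x_1+x_2$ has range $[\log32,\infty)$. Let $Z\subseteq L$ be the preimage of $S$, and let $C$ be the smallest closed convex upper set containing $Z$. For $x\in L$, the positive normal at $x$ defines a linear form which is proper on $L$ and has its only minimum at $x$. Since $Z$ is closed, this shows that $C\cap L=Z$. By Proposition \ref{convex} there is an admissible $2$-graph $\Lambda$ with $\Sigma(\Lambda)=C$.

Let $I_1$ consist of two letters of weight $(1,1)$. For $2\leq i\leq k$ let $I_i$ consist of four letters of weight $(1,0)$ and four of weight $(0,1)$. Let $\Lambda'$ be the set of tuples $(w_1,\dots,w_k,\lambda)$, where $w_i\in I_i^*$ and the degree of $\lambda\in\Lambda$ is the total weight of the words. We compose coordinatewise, and take the lengths of the words as the degree. Then $\Lambda'$ is an admissible $k$-graph with vertex matrices $2A_1A_2$ and $4(A_1+A_2),\dots,4(A_1+A_2)$. Choosing infinite words which are not eventually periodic gives an aperiodic path at every vertex, so $C^*(\Lambda')$ is simple by Proposition 4.8 in \cite{KP}.

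By Lemma \ref{extreme} for $\Lambda$, these matrices have a positive common eigenvector with all eigenvalues equal to $e^\beta$ if and only if some $x\in C$ satisfies $2e^{x_1+x_2}=4(e^{x_1}+e^{x_2})=e^\beta$. Since $C\cap L=Z$, this means that $\beta\in S$.
\end{proof}

\subsection{Prescribing the ascents.}
We now let $Y$ be finite, with all degrees at most some $j\geq2\cdot\one$, and we assume that it contains distinct letters $y_0,y_1,\dots,y_l$ of degree $j$. We assume that $b_i\geq1$ for all $i$, and we choose surjective homomorphisms $\nu_1,\dots,\nu_l:E\to\N$. They define polynomials
$$
f_{ai}(x)=\sum_{u\in X_i}x^{\nu_a(u)},\qquad f_a=(f_{a1},\dots,f_{ak}).
$$

\begin{prop}\label{marked}
There is an admissible $k$-graph $\Lambda$ such that $r\in\Sigma(\Lambda)$ if and only if $t=(e^{r_1},\dots,e^{r_k})$ satisfies $t_i>b_i$ for all $i$, and either
\begin{enumerate}
\item $Q(t^{-1})=0$, or
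\item $Q(t^{-1})>0$ and $t=f_a(x)$ for some $a$ and some $x>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U=\{m\in\N^k\mid m\not\geq j\}$. A path $(m,n,w)$ with $m\geq j$ has $w=1$, so its source is not in $U$. The paths with source in $U$ therefore form a $k$-graph $\Lambda_U$ with vertex set $U$.

We split the vertex $0$ so that it remembers part of the past. Set $\Lambda^0=U\sqcup(\{1,\dots,l\}\times\N)$, and let $\pi:\Lambda^0\to U$ be the identity on $U$ and $0$ elsewhere. For $v\in\Lambda^0$ and $\lambda=(\pi(v),n,w)\in\Lambda_U$ define
$$
v\cdot\lambda=
\begin{cases}
(a,\nu_a(u))&\text{if $s(\lambda)=0$ and $w=w'y_au$ with $a\geq1$ and $u\in E$,}\\
(a,q+\nu_a(w))&\text{if $s(\lambda)=0$, $w\in E$ and $v=(a,q)$,}\\
s(\lambda)&\text{otherwise.}
\end{cases}
$$
We claim that $(v\cdot\lambda)\cdot\lambda'=v\cdot(\lambda\lambda')$ when $\lambda'=(m',n',w')$ and $m'=s(\lambda)$. This is clear unless $s(\lambda')=0$ and $w'\in E$. In that case $d(w')\geq m'$, so $w'|_{m'}$ has degree $m'$, and therefore $m'=0$. The claim then follows because each $\nu_a$ is a homomorphism. Consequently the pairs $(v,\lambda)$, with range $v$ and source $v\cdot\lambda$, form a row-finite $k$-graph $\Lambda$. The words $1$ and $y_au$ give paths with range $0$ and any source. The words $y_0^N$ give paths with any range, source $0$ and arbitrarily large degree. So $\Lambda$ is admissible.

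For a real vector $\psi$ on $\Lambda^0$ set
$$
\delta_a(q)=\psi(a,q)-\psi(0),\qquad\delta=\sum_a\delta_a(0),\qquad\Psi(z)=\sum_{m\in U}\psi(m)z^m ,
$$
and let $\mathsf S$ be the left shift on sequences. By the definition of $v\cdot\lambda$,
\begin{align}
(A_i\psi)(a,q)-(A_i\psi)(0)&=(f_{ai}(\mathsf S)\delta_a)(q),\label{diff}\\
Q(z)\sum_n(A^n\psi)(0)z^n&=\Psi(z)+z^j\sum_a\sum_{u\in E}\delta_a(\nu_a(u))z^{d(u)}.\label{root}
\end{align}
So the equations $A_i\psi=t_i\psi$ imply that
\begin{equation}\label{eigen}
f_{ai}(\mathsf S)\delta_a=t_i\delta_a\ \text{ for all }a,i,\qquad\text{and}\qquad\Psi=(\psi(0)Q-\delta z^j)\,T .
\end{equation}
Conversely, \eqref{eigen} implies that $\zeta=A_i\psi-t_i\psi$ is constant on $\pi^{-1}(0)$ and that $(A^n\zeta)(0)=0$ for all $n$. Then \eqref{root} for $\zeta$ gives $\zeta=0$. Comparing coefficients, and using that $Q_m=Q$ for $m\geq j$, the second condition in \eqref{eigen} says that
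\begin{equation}\label{coeff}
\psi(m)=\psi(0)t^mQ_m(t^{-1})\quad\forall m\in U,\qquad\delta=\psi(0)t^jQ(t^{-1}).
\end{equation}

Suppose that $\psi$ is $r$-harmonic. Since $\psi(e_i)>0$, we get $t_i>b_i$ from \eqref{coeff}. Since $\delta_a\geq-\psi(0)$ and $f_{a1}(1)=b_1$,
$$
\delta_a=t_1^{-N}f_{a1}(\mathsf S)^N\delta_a\geq-(b_1/t_1)^N\psi(0)\qquad\forall N .
$$
So $\delta_a\geq0$, and hence $Q(t^{-1})\geq0$. If $Q(t^{-1})>0$, some $\delta_a$ is non-zero. It is annihilated by $g(\mathsf S)$, where $g$ is the greatest common divisor of the polynomials $f_{ai}-t_i$, and $g(0)\neq0$ because $f_{ai}(0)\leq b_i<t_i$. The generating function of $\delta_a$ is therefore rational and not a polynomial, and its poles are reciprocals of roots of $g$. Its coefficients are non-negative, so it has a positive pole by Pringsheim's theorem. This gives (2).

Conversely, let $t$ be as in the statement. Set $\psi(0)=1$ and define $\psi$ on $U$ by \eqref{coeff}. These values are non-negative, because $Q_m(t^{-1})\geq Q(t^{-1})$. In case (1) let all $\delta_a$ vanish. In case (2) set $\delta_a(q)=t^jQ(t^{-1})x^q$ for the given $a$, and let the others vanish. Then \eqref{eigen} holds, so $\psi$ is $r$-harmonic.
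\end{proof}

We say that non-empty closed subsets of $\R^k$ \emph{converge} if their distance functions converge locally uniformly. This convergence is metrisable, so approximations can be made in successive steps.

\begin{thm}\label{dense}
Let $\Omega_*\subsetneq\R^k$ be a non-empty closed convex upper set. Let $\Sigma_*$ be a closed set which is the union of $\partial\Omega_*$ and a family of ascents from points of $\partial\Omega_*$. Then there are admissible $k$-graphs $\Lambda_N$ and numbers $h_N$ such that $\Sigma(\Lambda_N)-h_N\one$ converges to $\Sigma_*$.
\end{thm}

\begin{proof}
Using a countable dense subset of $\Sigma_*$, we reduce to the case of finitely many ascents. Extend each of them from its initial point by the half-line in direction $-\one$, which lies outside $\Omega_*$. This gives curves $C_1,\dots,C_l$ with
\begin{equation}\label{form}
\Sigma_*=\partial\Omega_*\cup\big(\Omega_*\cap(C_1\cup\dots\cup C_l)\big).
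\end{equation}
A non-empty proper closed upper set is the epigraph, in the direction $\one$, of a function on $\one^\perp$ with a universal Lipschitz constant. Hence, if a sequence of such sets eventually contains each interior point of $\Omega_*$ and eventually omits each point outside $\Omega_*$, then both the sets and their boundaries converge. If the curves converge as well, then so do the sets \eqref{form}. We can therefore approximate $\Omega_*$ and the curves separately.

\emph{The convex set.} The set $\Omega_*$ is an intersection of countably many half-spaces with non-negative normals. Keeping finitely many and perturbing them, we approximate it by a finite intersection of sets $\{r\mid c\,e^{-n\cdot r}\leq1\}$, with $n\in\N^k\setminus\{0\}$ and $c>0$ rational. This intersection is approximated by $\{r\mid\sum(c\,e^{-n\cdot r})^N\leq1\}$ for large $N$. We add to the sum a small positive rational multiple of $e^{-j\cdot r}$, where $j$ dominates $2\cdot\one$ and all the other exponents, and we write the result as $\sum_n\tilde c(n)e^{-n\cdot r}$. For all small $\eta>0$ the set
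\begin{equation}\label{eta}
\Big\{r\ \Big|\ e^{r_i}>\eta\text{ for all }i,\quad\sum_n\tilde c(n)e^{-n\cdot r}\leq\prod_i(1-\eta e^{-r_i})\Big\}
\end{equation}
then approximates $\Omega_*$. It is a closed upper set, and its boundary is given by equality in the last inequality.

\emph{The curves.} Choose points $x_1\leq\dots\leq x_q$ on $\exp(C_a)$, with $x_1$ close to $x_0=0$, consecutive points close to each other, and $x_q$ far out. Let $\varepsilon>0$. We define $g_h(x)=(x/s_h)^{d_h}$ recursively, starting from $s_1=d_1=1$. First take $s_{h+1}>s_h$ so close to $s_h$ that $g_1,\dots,g_h<1+\varepsilon$ on $[0,s_{h+1}]$. Then take $d_{h+1}\in\N$ so large that $g_{h+1}(s_h)<\varepsilon$. The polynomial curve
$$
\tilde f_a(x)=\sum_{h=1}^qg_h(x)\,(x_h-x_{h-1})
$$
follows the polygon through $x_0,\dots,x_q$ with an error of at most $2\varepsilon\|x_q\|$ for $x\leq s_q$, and it stays above $x_q$ afterwards. So $C_a$ is a limit of curves $\log\tilde f_a((0,\infty))$. The coefficients are non-negative, the linear ones are positive, and we may perturb them to be rational. Given a small rational $\eta>0$, we multiply the variable by a small rational number to obtain $\tilde f_{ai}(1)<\eta$, and then add constants to obtain $\tilde f_{ai}(1)=\eta$. This moves each coordinate of the curve by less than $\eta$.

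\emph{The graph.} Choose an integer $L$ such that $L\eta$, the coefficients of the polynomials $L\tilde f_{ai}$, and the numbers $c(n)=L^{\|n\|}\tilde c(n)$ are integers, with $c(j)>l$. Set $b_i=L\eta$. Since $L\tilde f_{ai}(1)=b_i$, we can define $\nu_a$ on the letters so that $f_{ai}=L\tilde f_{ai}$. It is surjective because the linear coefficients are positive. For the graph $\Lambda$ in Proposition \ref{marked}, the set $\Sigma(\Lambda)-(\log L)\one$ is exactly the set \eqref{form} built from \eqref{eta} and the curves $\log\tilde f_a((0,\infty))$.
\end{proof}

\begin{obs}
By Theorem \ref{graphs}, the set $\Sigma(\Lambda)\cup\partial\Omega(\Lambda)$ satisfies the hypothesis of Theorem \ref{dense} whenever it is non-empty. The two theorems therefore determine the possible phase diagrams up to translation, approximation and the non-minimal part of $\partial\Omega$. We do not claim that every $\Sigma_*$ is itself a phase diagram.
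\end{obs}

\section{Discrete subgroups of semisimple Lie groups}

We finish by applying Theorem \ref{main} to the continuous counterpart of an infinite higher-rank graph. Let $G$ be a connected non-compact semisimple Lie group with finite centre and real rank $k$. Let $K$ be a maximal compact subgroup, let $\fa^+\subseteq\fa$ be a closed Weyl chamber, and let $\rho$ be half the sum of the positive roots, counted with multiplicity. We write $H:G\to\fa$ for the Iwasawa projection of $G=KAN$, and $\kappa:G\to\fa^+$ for the Cartan projection. We identify $\fa^*$ with $\R^k$ using the basis of simple roots. Then $\lambda\leq\lambda'$ means that this inequality holds on $\fa^+$, and the closed dominant chamber $D$ is contained in $[0,\infty)^k$.

We use the following facts about the spherical functions $\varphi_\lambda(g)=\int_Ke^{(\lambda-\rho)(H(gu))}du$, $\lambda\in\fa^*$.
\begin{itemize}
\item[(a)] $\varphi_\lambda(g)$ is real analytic in $g$, it is convex and Weyl group invariant in $\lambda$, and $\varphi_\lambda(g^{-1})=\varphi_{-\lambda}(g)$. See Chapter IV in \cite{H}.
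\item[(b)] The positive spherical functions are the $\varphi_\lambda$ with $\lambda\in D$, see \cite{F}.
\item[(c)] For $\lambda\in D$, the function $\varphi_\lambda(\exp X)e^{(\rho-\lambda)(X)}$ on $\fa^+$ is bounded below by a positive constant and above by a polynomial. See Theorem 3.4 in \cite{NPP}.
\item[(d)] For $\lambda\in D$ we have $\max_{u\in K}\lambda(H(gu))=\lambda(\kappa(g))$, by Kostant's convexity theorem \cite{H}.
\end{itemize}

For a discrete subgroup $\Gamma$, let $\Sigma(\Gamma)$ be the set of $\lambda\in D$ for which there is a positive continuous function $\psi$ on $\Gamma\backslash G/K$ with
\begin{equation}\label{mean}
\int_K\psi(guh)\,du=\varphi_\lambda(h)\psi(g)\qquad\forall g,h\in G .
\end{equation}
These are the positive joint eigenfunctions of the invariant differential operators, see \cite{H}. The constant functions show that $\rho\in\Sigma(\Gamma)$.

\begin{thm}\label{lie}
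Let $\Gamma$ be any discrete subgroup of $G$, and set
$$
D(\Gamma)=\Big\{\lambda\in D\ \Big|\ \sum_{\gamma\in\Gamma}e^{-s(\lambda+\rho)(\kappa(\gamma))}<\infty\text{ for all }s>1\Big\}.
$$
Then $\Sigma(\Gamma)$ is a closed, path connected subset of $D(\Gamma)$ which contains every minimal point of $D(\Gamma)$. Each of its other points lies on an ascent in $\Sigma(\Gamma)$ from such a minimal point. It equals $\{\rho\}$ if $\Gamma$ is cocompact, and it is unbounded otherwise.
\end{thm}

\begin{proof}
Let $V=\Gamma\backslash G/K$, with the measure induced by Haar measure. For each non-zero, bi-$K$-invariant $f\geq0$ in $C_c(G)$ set $(A_f\psi)(g)=\int_G\psi(gh)f(h)\,dh$. This operator is given by the kernel $\sum_\gamma f(g^{-1}\gamma g')$, and these kernels commute because $(G,K)$ is a Gelfand pair. Set $\chi_\lambda(A_f)=\int_Gf\varphi_\lambda$, and let $P=A_{f_0}$ where $f_0$ is positive at the identity.

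We check Definition \ref{system}. Since $G$ is connected, the sets where the convolution powers of $f_0$ are positive increase to $G$. This gives (1) and (2). If $\psi$ is harmonic, the bi-$K$-invariant function $h\mapsto\psi(g)^{-1}\int_K\psi(guh)\,du$ does not depend on $g$, because its integrals against the functions $f$ do not. It is therefore a positive spherical function, and (b) gives (3). This also shows that the phase diagram is $\Sigma(\Gamma)$.

If $\lambda\leq\lambda'$ in $D$, then $\lambda$ lies in the convex hull of the Weyl orbit of $\lambda'$, so $\varphi_\lambda\leq\varphi_{\lambda'}$ by (a). If in addition $p(\lambda)=p(\lambda')$, the two functions agree on an open set and hence everywhere, and $\lambda=\lambda'$ by (c). This is (4). In the situation of (5), letting $f$ concentrate on a double coset gives $\varphi_\lambda\leq\varphi_{\lambda'}^{1-\theta}\varphi_{\lambda''}^\theta$, and (c) gives the conclusion. Finally $p$ extends to a convex function on $\fa^*$ whose only minimum is at $0$, so its sublevel sets are bounded. Since $D\subseteq[0,\infty)^k$, (6) follows.

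By Theorem \ref{main} it remains to prove that $\Omega\cap D=D(\Gamma)$. Let $\psi$ satisfy \eqref{mean}, and let $s>1$. The density of Haar measure in Cartan coordinates is at most a constant times $e^{2\rho}$, so by (c)
$$
\int_G\psi(h)e^{-s(\lambda+\rho)(\kappa(h))}\,dh=\psi(1)\int_G\varphi_\lambda(h)e^{-s(\lambda+\rho)(\kappa(h))}\,dh<\infty .
$$
Let $O$ be a compact neighbourhood of the identity whose $\Gamma$-translates are disjoint. On $\gamma O$ the function $\kappa$ differs from $\kappa(\gamma)$ by a bounded amount, so the integral dominates a positive multiple of the series defining $D(\Gamma)$. Hence $\Sigma(\Gamma)\subseteq D(\Gamma)$, and then $\Omega\cap D\subseteq D(\Gamma)$.

Conversely, suppose first that the series for $\lambda\in D$ converges at $s=1$. For $u\in K$ the function $g\mapsto e^{-(\lambda+\rho)(H(g^{-1}u))}$ on $G/K$ satisfies \eqref{mean}, by the cocycle identity for $H$ and (a). By (d) the infimum of these functions is $\zeta(g)=e^{-(\lambda+\rho)(\kappa(g^{-1}))}$, so $A_f\zeta\leq\chi_\lambda(A_f)\zeta$ for all $f$. The sum $\sum_\gamma\zeta(\gamma g)$ converges locally uniformly to a function on $V$ which satisfies the same inequalities. Lemma \ref{exist} gives $\lambda\in\Omega$. For a general $\lambda\in D(\Gamma)$ we apply this to $s(\lambda+\rho)-\rho\in D$, let $s\downarrow1$, and use that $\Omega$ is closed.
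\end{proof}

\begin{remark}
In rank one, Theorem \ref{lie} says that $\Sigma(\Gamma)$ is a half-line unless $\Gamma$ is cocompact, which is Sullivan's theorem \cite{S}. In higher rank, the positive joint eigenfunctions with parameter $\lambda\in D$ correspond to the $\Gamma$-conformal measures of dimension $\lambda+\rho$ on the Furstenberg boundary, see Section 3 in \cite{EO}. Conformal measures were constructed by Quint \cite{Q} for Zariski dense groups and linear forms tangent to the growth indicator in a regular direction. Edwards and Oh \cite{EO} obtained them for all forms dominating the growth indicator, for groups of the second kind whose limit cone lies in the interior of the chamber. Kim and Zimmer \cite{KZ} have treated non-Borel Anosov groups. Theorem \ref{lie} makes no assumption on $\Gamma$ or on the direction. On the other hand, it concerns only dimensions in $\rho+D$, and it gives no information on the support of the measures.
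\end{remark}

\end{document}
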